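\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Affine pavings of Hessenberg varieties by elimination]{Affine pavings of Hessenberg varieties by linear elimination}
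\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Precup's theorem that the Hessenberg varieties of a nilpotent element which is regular in a Levi subalgebra are paved by their intersections with Schubert cells. One explicit grading of the Lie algebra puts the equations of every intersection in triangular form, and linear algebra solves them. The tools are the Bruhat decomposition and the representation theory of $\fsl_2$. A second elimination recovers the extension to elements with a semisimple part, along with the dimensions of the cells.
\end{abstract}

\maketitle

\section{Introduction and Results}

\noindent The subject of this paper is the affine paving of Hessenberg varieties found by M.~Precup \cite{P}. These subvarieties of the flag variety were defined for general groups in \cite{dMPS}. Precup's theorem extends pavings constructed by J.~Tymoczko in type $A$ \cite{T} and for regular nilpotent elements in the classical types \cite{T2}. We reprove it by writing down the equations of each cell and solving them.

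Throughout, $G$ is a connected complex reductive group with Borel subgroup $B$, the Lie algebras are $\fg$ and $\fb$, and a dot denotes the adjoint action. A \emph{Hessenberg space} is a subspace $H\subseteq\fg$ with $\fb\subseteq H$ and $[\fb,H]\subseteq H$. Together with an element $X\in\fg$, it determines the \emph{Hessenberg variety}
\[
\B(X,H)=\{g\cdot\fb : g^{-1}\cdot X\in H\}
\]
inside the flag variety $\B=G/B$. We prove the following.

\begin{THM}[Precup]
Let $N\in\fg$ be a regular nilpotent element of a Levi subalgebra. After $N$ is replaced by a suitable conjugate, independent of $H$, every nonempty intersection of $\B(N,H)$ with a Schubert cell is isomorphic to an affine space. These intersections form an affine paving of $\B(N,H)$.
\end{THM}

The precise version is Theorem \ref{main}. A choice of conjugate is unavoidable, and ours is the one made in \cite{P}, so the cells are the same (Remark \ref{same}). In Theorem \ref{general} we also recover Precup's extension to elements that are not nilpotent.

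The only earlier proof we know in this generality is that of \cite{P}, which adapts the method of De Concini, Lusztig and Procesi \cite{dCLP}. It computes the orbit of $N$ under a maximal unipotent subgroup and deduces that the intersections are smooth. It then applies a linearization theorem of Bass and Haboush \cite{BH} to two successive $\C^*$-actions and trivializes the resulting tower of vector bundles. None of these steps occurs here. We grade $\fg$ by giving the root $\gamma$ the degree
\[
k\,\gamma(h)+\hgt(\gamma),
\]
where $h$ is the neutral element of an $\fsl_2$-triple for $N$ and $k$ exceeds the height of every root. In this grading a triangular change of variables on each Schubert cell turns the Hessenberg variety into a linear subspace.

Both ingredients have precedents. The closest is the proof of Insko and Tymoczko \cite[Theorem 3.7]{IT} for $N$ regular in $\fg$. Building on \cite{T,T2}, they solve the equations one height at a time and verify the ranks of the linear systems type by type. Goresky, Kottwitz and MacPherson \cite{GKM} also argue degree by degree, for equivalued affine Springer fibers, and obtain affine cells when their filtration defines an Iwahori subgroup. Proposition \ref{linear} is an elementary version of these two arguments. The idea of perturbing the grading by $h$ comes from the theory of good gradings \cite{EK,BG}, and our perturbation does the work of Precup's two $\C^*$-actions at once. Our contribution is to combine the two ideas, so that elimination covers the whole theorem with no case analysis. Other approaches in type $A$ appear in \cite{JP,IS}, and pavings of related varieties attached to nilpotent ideals appear in \cite{F,X}.

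Section 2 fixes notation and lists the standard facts we use. Section 3 solves the equations in the presence of a suitable grading. Section 4 constructs the grading, which completes the proof of the theorem above. Section 5 allows a semisimple part.

\section{Preliminaries}

Everything in this section is standard; see \cite{H,CM}.

\subsection{Notation.}
Choose a maximal torus $T\subseteq B$, with Lie algebra $\ft$ and Weyl group $W$, and write $\dot w\in N_G(T)$ for a representative of $w\in W$. The roots, positive roots, negative roots and simple roots are $\Phi$, $\Phi^+$, $\Phi^-$ and $\Delta$. Choose root vectors $E_\gamma\in\fg_\gamma$ so that $[E_\gamma,E_{-\gamma}]$ is the coroot $\gamma^\vee\in\ft$, and put $\fu=\bigoplus_{\gamma\in\Phi^+}\fg_\gamma$. Fix $\rho^\vee\in\ft$ with $\alpha(\rho^\vee)=1$ for all $\alpha\in\Delta$. The \emph{height} of a root $\gamma$ is the nonzero integer $\hgt(\gamma)=\gamma(\rho^\vee)$.

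\subsection{Hessenberg Varieties.}
A Hessenberg space is $\ft$-stable and contains $\fb$, so
\[
H=\ft\oplus\bigoplus_{\gamma\in\Phi_H}\fg_\gamma
\]
for a set of roots $\Phi_H\supseteq\Phi^+$. Translation by $g\in G$ carries $\B(X,H)$ onto $\B(g\cdot X,H)$. Conjugating $X$ therefore changes only the position of the Hessenberg variety in $\B$.

\subsection{Pavings.}\label{pavings}
A variety is \emph{paved by affines} if it has a finite filtration by closed subvarieties whose successive differences are finite disjoint unions of affine spaces. For $w\in W$ put
\[
\Phi_w=\Phi^+\cap w(\Phi^-),\qquad \fu^w=\bigoplus_{\gamma\in\Phi_w}\fg_\gamma .
\]
By the Bruhat decomposition, $\B$ is the disjoint union of the Schubert cells $X_w=B\dot w\cdot\fb$, and $Y\mapsto\exp(-Y)\dot w\cdot\fb$ is an isomorphism of varieties $\fu^w\to X_w$. In these coordinates,
\begin{equation}\label{coords}
X_w\cap\B(X,H)\cong\{Y\in\fu^w : e^{\ad Y}X\in\dot w\cdot H\}.
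\end{equation}
For each $i$, the union of the Schubert cells of dimension at most $i$ is closed. So if each set \eqref{coords} is empty or an affine space, these sets form an affine paving of $\B(X,H)$.

\subsection{Associated Triple.}\label{triple}
A regular nilpotent element of a Levi subalgebra is conjugate to
\[
N_J=\sum_{\alpha\in J}E_\alpha
\]
for some $J\subseteq\Delta$ (make the Levi subalgebra standard and use \cite[Theorem 4.1.6]{CM}). The Cartan matrix of $J$ is invertible, so there is a unique $h=\sum_{\alpha\in J}c_\alpha\alpha^\vee$ with $\alpha(h)=2$ for all $\alpha\in J$. The elements $N_J$, $h$ and $\sum_{\alpha\in J}c_\alpha E_{-\alpha}$ satisfy the relations of $\fsl_2$, so they make $\fg$ an $\fsl_2$-module (a trivial one if $J=\emptyset$). In a finite-dimensional $\fsl_2$-module the weights are integers, and every vector of positive weight is in the image of the raising operator. Hence for every root $\gamma$,
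\begin{equation}\label{sl2}
\gamma(h)\in\Z,\qquad\text{and}\qquad \fg_\gamma\subseteq[\fg,N_J]\ \text{ if }\gamma(h)>0 .
\end{equation}

\section{Linear Reduction}

Given $D\in\ft$, write $\fg(i)$ for the $i$-eigenspace of $\ad D$, so that $[\fg(i),\fg(j)]\subseteq\fg(i+j)$. Any $\ft$-stable subspace, such as $\fu^w$ or $\dot w\cdot H$, is the direct sum of its intersections with the $\fg(i)$.

\begin{defn}
An element $N\in\fg$ is \emph{adapted} if there are $D\in\ft$ and an integer $d>0$ such that
\begin{enumerate}
\item $\gamma(D)$ is a positive integer for every $\gamma\in\Phi^+$;
\item $N\in\fg(d)$; and
\item $[\fg(i),N]=\fg(i+d)$ for every $i>0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{linear}
Let $N$ be adapted, let $H$ be a Hessenberg space, and let $w\in W$. If $N\notin\dot w\cdot H$, then $X_w\cap\B(N,H)$ is empty. Otherwise it is isomorphic to an affine space of dimension
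\begin{equation}\label{dim}
|\Phi_w|-|\{\gamma\in\Phi\setminus w(\Phi_H) : \gamma(D)>d\}| .
\end{equation}
\end{prop}

\begin{proof}
By (1), we can write $Y\in\fu^w$ as $\sum_{i>0}Y_i$ with $Y_i\in\fu^w\cap\fg(i)$. Expanding the exponential and sorting by degree gives
\[
e^{\ad Y}N=N+\sum_{i>0}\bigl([Y_i,N]+P_i(Y_1,\dots,Y_{i-1})\bigr),
\]
where $N\in\fg(d)$ and the $i$th summand lies in $\fg(i+d)$. The polynomial map $P_i$ collects the terms $\frac1{r!}\ad Y_{j_1}\cdots\ad Y_{j_r}(N)$ with $r\geq2$ and $j_1+\dots+j_r=i$, so it involves only indices smaller than $i$.

Let $C_i=\fg(i+d)/(\fg(i+d)\cap\dot w\cdot H)$, and let $A_i(Y_i)$ and $\overline P_i$ be the images of $[Y_i,N]$ and $P_i$ in $C_i$. Since $\dot w\cdot H$ is graded, $Y$ belongs to the set \eqref{coords} exactly when $N\in\dot w\cdot H$ and
\begin{equation}\label{system}
A_i(Y_i)+\overline P_i(Y_1,\dots,Y_{i-1})=0\qquad\text{for all }i>0 .
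\end{equation}
This proves the first assertion.

Now suppose that $N\in\dot w\cdot H$. Every positive root lies in either $\Phi_w$ or $w(\Phi^+)$, so for $i>0$
\[
\fg(i)=(\fu^w\cap\fg(i))\oplus(\dot w\cdot\fb\cap\fg(i)).
\]
Bracketing with $N$ maps $\fg(i)$ onto $\fg(i+d)$ by (3). It maps the second summand into $[\dot w\cdot\fb,\dot w\cdot H]\subseteq\dot w\cdot H$. Therefore the linear map $A_i\colon\fu^w\cap\fg(i)\to C_i$ is onto. Choose a linear right inverse $s_i$ of $A_i$ and set
\[
Z_i=Y_i+s_i\overline P_i(Y_1,\dots,Y_{i-1}).
\]
This substitution is a polynomial automorphism of $\fu^w$, because it can be solved for $Y_1,Y_2,\dots$ in turn. It transforms \eqref{system} into the linear equations $A_i(Z_i)=0$. Hence $X_w\cap\B(N,H)\cong\bigoplus_{i>0}\ker A_i$. This vector space has dimension $|\Phi_w|-\sum_{i>0}\dim C_i$, which is \eqref{dim}.
\end{proof}

\section{The nilpotent case, \texorpdfstring{$N\in\fg$}{N in g}}

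It remains to produce the grading.

\begin{lem}\label{grading}
A regular nilpotent element of a Levi subalgebra of $\fg$ has an adapted conjugate.
\end{lem}

\begin{proof}
We may start from $N_J$, with $h$ as in Section \ref{triple}. Choose a positive integer $k$ greater than the height of every root, and put
\[
D=kh+\rho^\vee,\qquad d=2k+1,
\]
so that $\gamma(D)=k\,\gamma(h)+\hgt(\gamma)$. For $\alpha\in J$ we have $\alpha(D)=d$, which gives (2).

If $\gamma(D)>d$, then $k\,\gamma(h)>d-k>0$, so $\fg_\gamma\subseteq[\fg,N_J]$ by \eqref{sl2}. Thus $\fg(i+d)\subseteq[\fg,N_J]$ for $i>0$. Since $\ad N_J$ raises degrees by exactly $d$, this gives (3).

Finally, every $\gamma(D)$ is a nonzero integer, because $\gamma(h)\in\Z$ and $0<|\hgt(\gamma)|<k$. So $\{\gamma:\gamma(D)>0\}$ is a system of positive roots, and it equals $v^{-1}(\Phi^+)$ for some $v\in W$. The pair $\dot v\cdot N_J$, $\dot v\cdot D$ satisfies (1) as well as (2) and (3).
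\end{proof}

\begin{thm}\label{main}
Let $N$ be a regular nilpotent element of a Levi subalgebra of $\fg$. Then $\B(N,H)$ is paved by affines for every Hessenberg space $H$. More precisely, once $N$ is replaced by an adapted conjugate, the cells are the intersections $X_w\cap\B(N,H)$ with $N\in\dot w\cdot H$, and their dimensions are given by \eqref{dim}.
\end{thm}

\begin{proof}
Lemma \ref{grading} supplies the conjugate and Proposition \ref{linear} describes the intersections. They form a paving by Section \ref{pavings}.
\end{proof}

\begin{rem}\label{same}
The statement about Schubert cells cannot hold for every conjugate of $N$. For $N\in\mathfrak{gl}_3(\C)$ of Jordan type $(2,1)$, the variety $\B(N,\fb)$ consists of two projective lines meeting in a point. A general translate has this point in the open Schubert cell, and so meets that cell in a reducible curve.

The conjugate used in \cite[Section 4]{P} is $\dot v_1\cdot N_J$, where $\dot v_1\cdot h$ is dominant and $v_1^{-1}$ keeps positive those positive roots that vanish on $\dot v_1\cdot h$. Thus each $\gamma\in v_1^{-1}(\Phi^+)$ satisfies either $\gamma(h)>0$, or $\gamma(h)=0$ and $\hgt(\gamma)>0$. In both cases $k\,\gamma(h)+\hgt(\gamma)>0$. So $v_1$ is the element $v$ of Lemma \ref{grading}, and we have obtained exactly the paving of \cite[Theorem 4.10]{P}.
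\end{rem}

\begin{rem}
The proof of Theorem \ref{main} does not use the inclusion $\fb\subseteq H$. It applies to any subspace $H$ with $[\fb,H]\subseteq H$, if we put $\Phi_H=\{\gamma:\fg_\gamma\subseteq H\}$.
\end{rem}

\begin{ex}
In $\mathfrak{gl}_4(\C)$ take $N_J=E_{12}+E_{34}$, $\rho^\vee=\diag(3,2,1,0)$ and $k=4$. Then $h=\diag(1,-1,1,-1)$, $D=\diag(7,-2,5,-4)$ and $d=9$. Sorting the entries of $D$ gives the adapted conjugate $N=E_{13}+E_{24}$, and $E_{14}$ spans the only root space of degree greater than $9$. For $Y=\sum_{i<j}t_{ij}E_{ij}$ we find $e^{\ad Y}N=N+(t_{12}-t_{34})E_{14}$. So for every $H$, each cell of $\B(N,H)$ is either a whole Schubert cell or the hyperplane $t_{12}=t_{34}$ in one.
\end{ex}

For a regular nilpotent element of $\fg$, formula \eqref{dim} reduces to the one in \cite[Corollary 4.13]{P}.

\begin{cor}\label{regnil}
The intersection $X_w\cap\B(N_\Delta,H)$ is nonempty exactly when $\Delta\subseteq w(\Phi_H)$. It is then an affine space of dimension $|\Phi_w\cap w(\Phi_H)|$.
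\end{cor}

\begin{proof}
For $J=\Delta$, the proof of Lemma \ref{grading} gives $\gamma(D)=d\hgt(\gamma)$, so $N_\Delta$ itself is adapted. It lies in $\dot w\cdot H$ exactly when $\Delta\subseteq w(\Phi_H)$. In that case the roots subtracted in \eqref{dim} are all the positive roots outside $w(\Phi_H)$. These lie in $\Phi_w$, since $\Phi^+\subseteq\Phi_H$.
\end{proof}

\section{The arbitrary case, \texorpdfstring{$X\in\fg$}{X in g}}

Let $X\in\fg$ have semisimple part $S$ and nilpotent part $N$. The centralizer of $S$ in $G$ is a Levi subgroup $L$, whose Lie algebra $\fl$ contains $N$. After conjugating $X$, we may assume that $L$ is standard, and then $S\in\ft$. After a further conjugation by $L$, we may assume that $N\in\fu\cap\fl$. The root system of $L$ is $\Phi_L=\{\gamma:\gamma(S)=0\}$, and $\fb_L=\fb\cap\fl$ is a Borel subalgebra of $\fl$. The parabolic subalgebra $\fq=\fl+\fb$ is the direct sum of $\fl$ and the ideal $\fu_Q=\bigoplus_{\gamma\in\Phi^+\setminus\Phi_L}\fg_\gamma$.

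Fix $H$ and $w$. The set $w(\Phi^+)\cap\Phi_L$ is a system of positive roots for $L$, so $\dot w\cdot\fb\cap\fl=\dot y\cdot\fb_L$ for a unique $y$ in the Weyl group of $L$. It follows that
\[
H'=\dot y^{-1}\cdot(\dot w\cdot H\cap\fl)
\]
is a Hessenberg space of $\fl$. It also follows that $\fu^w\cap\fl$ is the coordinate space of the Schubert cell $X^L_y$ in the flag variety $\B_L$ of $L$. The next result is a product form of the reduction in \cite[Section 5]{P}. It requires no regularity assumption on $N$.

\begin{prop}\label{product}
With $m=|(\Phi_w\setminus\Phi_L)\cap w(\Phi_H)|$, there is an isomorphism
\[
X_w\cap\B(X,H)\cong\bigl(X_y^L\cap\B_L(N,H')\bigr)\times\C^m .
\]
\end{prop}

\begin{proof}
Write $Y=\sum_{\gamma\in\Phi_w}t_\gamma E_\gamma$, and let $Y'$ be its component in $\fl$. The element $e^{\ad Y}X$ of $\fq$ lies in $\dot w\cdot H$ exactly when its components in $\fl$ and $\fu_Q$ both do.

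The projection $\fq\to\fl$ is a Lie algebra homomorphism, so the component in $\fl$ is $e^{\ad Y'}X=S+e^{\ad Y'}N$. Since $S\in\ft\subseteq\dot w\cdot H$, the condition on this component is $e^{\ad Y'}N\in\dot y\cdot H'$. By \eqref{coords}, this says that $Y'$ is a point of $X^L_y\cap\B_L(N,H')$.

The condition on the component in $\fu_Q$ is that the coefficient of $E_\gamma$ vanish for every $\gamma$ in
\[
\Gamma=\Phi^+\setminus(\Phi_L\cup w(\Phi_H)).
\]
We have $\Gamma\subseteq\Phi_w$ because $\Phi^+\subseteq\Phi_H$. As $N\in\fu$, the coefficient of $E_\gamma$ has the form
\[
-\gamma(S)\,t_\gamma+\bigl(\text{a polynomial in the }t_\beta\text{ with }\hgt(\beta)<\hgt(\gamma)\bigr),
\]
and $\gamma(S)\neq0$. Taken in order of increasing height, these equations express the $t_\gamma$ with $\gamma\in\Gamma$ as polynomials in the other coordinates, and they impose no further condition. The other coordinates are those of $Y'$ together with $m$ free ones.
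\end{proof}

\begin{thm}[{\cite[Theorem 5.4]{P}}]\label{general}
If the nilpotent part $N$ of $X$ is regular in a Levi subalgebra of $\fl$, then $\B(X,H)$ is paved by affines for every Hessenberg space $H$.
\end{thm}

\begin{proof}
Conjugation by $L$ fixes $S$, so by Lemma \ref{grading} we may assume that $N$ is adapted in $\fl$. In particular $N\in\fu\cap\fl$. By Proposition \ref{linear} for $L$ and Proposition \ref{product}, each $X_w\cap\B(X,H)$ is empty or an affine space.
\end{proof}

\begin{cor}[{\cite[Corollary 5.8]{P}}]
Let $S$ and $L$ be as above, and let $w\in W$.
\begin{enumerate}
\item The intersection $X_w\cap\B(S,H)$ is an affine space of dimension
\[
|\Phi_w\cap\Phi_L|+|(\Phi_w\setminus\Phi_L)\cap w(\Phi_H)|.
\]
\item Let $J=\Delta\cap\Phi_L$, and let $X$ be the regular element $S+N_J$. Then $X_w\cap\B(X,H)$ is nonempty exactly when $J\subseteq w(\Phi_H)$. In that case it is an affine space of dimension $|\Phi_w\cap w(\Phi_H)|$.
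\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{product}. In (1) the first factor is all of $X^L_y$, which has dimension $|\Phi_w\cap\Phi_L|$. In (2) it is described by Corollary \ref{regnil} for $L$, where $y(\Phi_{H'})=w(\Phi_H)\cap\Phi_L$.
\end{proof}

\end{document}
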